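\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\renewcommand{\mod}{\;\mathrm{mod}\;}
\newcommand{\ea}{\mathfrak{a}}
\newcommand{\silo}{\xrightarrow{\sim}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rems}{Remarks}
\begin{document}
\title{The Cuntz--Deninger theorem via finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}\noindent
Let $R$ be a perfect $\F_p$-algebra and $\Z R$ the ring of its multiplicative monoid. By a theorem of Cuntz and Deninger, the completion of $\Z R$ along the kernel of $\Z R \to R$ is a strict $p$-ring with residue algebra $R$. We give a short proof. The main step follows from Fermat's little theorem if $R$ is a finite field, and a counterexample over any $R$ would specialize to one over a finite field.
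\end{abstract}
\maketitle

\section{Introduction}
Every perfect $\F_p$-algebra $R$ is the reduction modulo $p$ of a strict $p$-ring $W(R)$. For fields this goes back to Witt \cite{W}, and the general case is treated by Lazard \cite{L} and in Serre's book \cite{S1}. Cuntz and Deninger \cite{CD1} discovered a construction which needs no universal polynomials: one completes the monoid ring $\Z R$ along the kernel $I$ of $\Z R \to R$. All the work lies in proving that the resulting ring $C(R)$ is strict.

The direct proof in \cite{CD1} lifts Frobenius to an automorphism $F$ of $\Z R$ and introduces the operator $\delta(x) = (F(x) - x^p)/p$. The sum and product rules for $\delta$ give $\delta(I^n) \subset I^{n-1}$. An induction then compares the powers of $I$ with those of $p$, and a Mittag--Leffler argument handles the limit. A second proof, \cite{CD1} Remark 6, assumes that a strict $p$-ring with residue algebra $R$ is already at hand. The comparison in \cite{CD2} \S\,6 and the derived and spherical versions of Nikolaus and Yakerson \cite{NY} also use a separate construction of Witt vectors.

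Our proof rests on two observations. If $R$ is a finite field, there is an element $u \equiv 1 \mod I$ with $uI \subset p\Z R$, so that a relation modulo powers of $I$ becomes a divisibility by powers of $p$ in a free abelian group. For general $R$ such a relation involves only finitely many elements of $R$, and so it can be specialized to a finite field. The automorphism $F$, the operator $\delta$ and the derived limit are then not needed, and nothing about Witt vectors or unramified extensions is assumed. The one result which the proof quotes is the weak Nullstellensatz over $\F_p$, \cite{AM} Corollary 7.10:
\begin{quote}
{\it The quotient of a finitely generated $\F_p$-algebra by a maximal ideal is a finite field.}
\end{quote}
Specialization to finite fields is a standard device, see \cite{S2}, but we have not seen it applied to this theorem. The ideas taken from \cite{CD1} are listed after the proof.

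Throughout, $p$ is a prime number, rings are commutative and unital, and homomorphisms preserve the unit. Our terminology is that of \cite{S1} II \S\,5.

\section{Construction and strictness of $C(R)$}
An $\F_p$-algebra is perfect if $r \mapsto r^p$ is bijective on it. Such an algebra is reduced. Consider a ring $A$ with ideals $\ea_1 \supset \ea_2 \supset \ldots$ satisfying $\ea_i \ea_j \subset \ea_{i+j}$. One calls $A$ a $p$-ring if $A = \varprojlim A/\ea_n$ and if the residue algebra $A/\ea_1$ is a perfect $\F_p$-algebra. It is strict if in addition $\ea_n = p^n A$ for all $n \ge 1$ and multiplication by $p$ is injective on $A$.

For any $\F_p$-algebra $R$ let $\Z R$ be the free abelian group on symbols $[r]$ for $r \in R$, made into a ring by $[r][s] = [rs]$. Write $I = I_R$ for the kernel of the surjective homomorphism
\[
\pi : \Z R \longrightarrow R \; , \quad \sum n_r [r] \longmapsto \sum n_r r \; ,
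\]
and put $I^0 = \Z R$. We have $p \in I$. A homomorphism $f : R \to R'$ induces a homomorphism $f_* : \Z R \to \Z R'$ with $f_*[r] = [f(r)]$. Since $\pi f_* = f \pi$, it maps $I_R$ into $I_{R'}$.

Set $C(R) = \varprojlim_{\nu} \Z R / I^{\nu}$. The projection of $C(R)$ to $\Z R / I^n$ is surjective with kernel
\[
\ea_n = \varprojlim_{\nu} I^n / I^{n+\nu} \; .
\]
Thus $C(R) = \varprojlim C(R)/\ea_n$ and $C(R)/\ea_1 = R$, and projecting to $\Z R / I^{i+j}$ shows that $\ea_i \ea_j \subset \ea_{i+j}$. So $C(R)$ is a $p$-ring whenever $R$ is perfect.

\begin{theorem}[Cuntz--Deninger]
\label{t1}
For every perfect $\F_p$-algebra $R$ the $p$-ring $C(R)$ is strict, and $C(R)/pC(R) = R$.
\end{theorem}

We will determine the quotients $I^n/I^{n+1}$ first and complete afterwards. If $q$ is a power of $p$, the map $x \mapsto x^q$ is additive on $\Z R / p\Z R$, which means that
\begin{equation}
\label{eq:1}
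\Big( \sum n_r [r] \Big)^q \equiv \sum n_r [r^q] \mod p\Z R \; .
\end{equation}

\begin{lemma}
\label{t2}
For a perfect $\F_p$-algebra $R$ and all $n \ge 0$ the following hold.\\
a) $I^n = p^n \Z R + I^{n+1}$.\\
b) If $a \in \Z R$ and $p^n a \in I^{n+1}$, then $\pi(a) = 0$.
\end{lemma}

\begin{proof}
a) Given $x = \sum n_r [r]$ in $I$, set $y = \sum n_r [r^{1/p}]$. Then $x \equiv y^p \mod p\Z R$ by \eqref{eq:1}. Hence $\pi(y)^p = 0$ and so $y \in I$. This shows that $I = p\Z R + I^2$. Now take $n$-th powers and use that $p \in I$.

b) First let $R$ be a finite field with $q$ elements. Then \eqref{eq:1} says that $x^q \equiv x \mod p\Z R$ for all $x \in \Z R$. Choose generators $x_1, \ldots, x_m$ of the subgroup $I$ of $\Z R \cong \Z^q$ and put
\[
u = (1 - x_1^{q-1}) \cdots (1 - x_m^{q-1}) \; .
\]
Then $\pi(u) = 1$, and $uI \subset p\Z R$ because $u x_i$ is a multiple of $x_i - x_i^q$. Therefore $p^n u^{n+1} a \in p^{n+1} \Z R$. Cancelling $p^n$ in the free abelian group $\Z R$ and applying $\pi$, we get $\pi(a) = 0$.

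In the general case write $p^n a$ as a finite sum of products of $n+1$ elements of $I$. Only finitely many symbols $[s]$ occur in these elements and in $a$. If $S \subset R$ is the subring generated by the corresponding $s$, we have $a \in \Z S$ and $p^n a \in I_S^{n+1}$. Suppose that $r = \pi(a) \in S$ is not zero. As $S$ is reduced, the finitely generated $\F_p$-algebra $S[1/r]$ is not zero either. Dividing it by a maximal ideal, we obtain a homomorphism $f : S \to k$ to a finite field with $f(r) \neq 0$. Now $p^n f_*(a) \in I_k^{n+1}$ and $\pi(f_*(a)) = f(r) \neq 0$, contrary to the first case.
\end{proof}

\begin{proof}[Proof of theorem \ref{t1}]
The lemma says that $p^n : \Z R / I \to I^n/I^{n+1}$ is bijective for every $n \ge 0$. Using this for $i$ and for $n+i$, we see that $p^n : I^i/I^{i+1} \to I^{n+i}/I^{n+i+1}$ is bijective for all $n, i \ge 0$. Hence the maps
\[
p^n : \Z R / I^{\nu} \longrightarrow I^n / I^{n+\nu}
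\]
are bijective, since they are so on the successive quotients of the finite filtrations by powers of $I$. In the limit over $\nu$ we get $p^n : C(R) \silo \ea_n$. Thus multiplication by $p$ is injective on $C(R)$ and $\ea_n = p^n C(R)$ for all $n \ge 1$. In particular $C(R)/pC(R) = C(R)/\ea_1 = R$.
\end{proof}

\begin{rems}
{\bf 1)} The extraction of a $p$-th root in part a) comes from the proof of \cite{CD1} Lemma 2 b). The isomorphism $R \cong I^n/I^{n+1}$ also appears in \cite{CD1}, where it is deduced from the theorem. Passing from graded pieces to completions is standard, compare \cite{AM} Lemma 10.23.\\
{\bf 2)} For finite $R$, Cuntz and Deninger exhibit $C(R)$ as a direct factor $(1-e)\Z_p R$ of the monoid algebra over $\Z_p$, see \cite{CD1} Proposition 9. Our element $u$ is congruent to their idempotent $1-e$ modulo $p$. The point of the proof above is that this element modulo $p$, for finite fields alone, is enough to give part b) for all $R$.\\
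{\bf 3)} The proof of part b) applies to every reduced $\F_p$-algebra.
\end{rems}

The classical theory enters only if one wants to identify $C(R)$ with the ring $W(R)$ of $p$-typical Witt vectors, as in \cite{CD1} Corollary 7.

\begin{cor}
\label{t3}
For a perfect $\F_p$-algebra $R$ there is a unique isomorphism $C(R) \silo W(R)$ inducing the identity on $R$. It gives isomorphisms $\Z R / I^n \silo W_n(R)$ for all $n \ge 1$.
\end{cor}

\begin{proof}
By \cite{S1} II \S\,6 the ring $W(R)$ is a strict $p$-ring with residue algebra $R$, and $W_n(R) = W(R)/p^n W(R)$. By \cite{S1} II \S\,5 Proposition 10, every homomorphism between the residue algebras of two strict $p$-rings lifts uniquely to these rings. So the first assertion follows from theorem \ref{t1}, and the second from $C(R)/p^n C(R) = C(R)/\ea_n = \Z R / I^n$.
\end{proof}

\begin{remark}
\label{t4}
The Nullstellensatz can be exchanged for a calculation in the powers of $I$, still without introducing $F$ or $\delta$. This variant is not used above. It is a condensed form of the argument in \cite{CD1}, and the following claim is the counterpart of the estimate $\delta(I^{n+1}) \subset I^n$ proved there.

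Let $R$ be perfect and $n \ge 0$. We claim that every $z \in I^{n+1}$ satisfies $z \equiv y^p \mod pI^n$ for some $y \in I^{n+1}$. By the proof of Lemma \ref{t2} a), the element $z$ is a sum of products
\[
(y_0^p + p b_0) \cdots (y_n^p + p b_n) \equiv (y_0 \cdots y_n)^p \mod pI^n
\]
with $y_i \in I$ and $b_i \in \Z R$. The claim follows since, by the binomial theorem, $y \mapsto y^p$ is additive on $I^{n+1}$ modulo $pI^n$. Now assume that $z = pc$ with $c \in \Z R$. Then $y^p \in p\Z R$, and hence $y \in p\Z R$ by \eqref{eq:1} and the injectivity of $r \mapsto r^p$. So $y^p = y \cdot y^{p-1}$ lies in $pI^n$, and therefore $c \in I^n$. Repeated application of this implication gives Lemma \ref{t2} b).
\end{remark}

\begin{thebibliography}{CD2}

\bibitem[AM]{AM}
M.~F. Atiyah and I.~G. Macdonald, {\em Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem[CD1]{CD1}
J.~Cuntz and C.~Deninger, {\em An alternative to Witt vectors}, M\"unster J. Math. {\bf 7} (2014), 105--114. Statements are numbered as in arXiv:1311.2774.

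\bibitem[CD2]{CD2}
J.~Cuntz and C.~Deninger, {\em Witt vector rings and the relative de Rham Witt complex}, with an appendix by U.~Zannier, J. Algebra {\bf 440} (2015), 545--593.

\bibitem[L]{L}
M.~Lazard, {\em Bemerkungen zur Theorie der bewerteten K\"orper und Ringe}, Math. Nachr. {\bf 12} (1954), 67--73.

\bibitem[NY]{NY}
T.~Nikolaus and M.~Yakerson, {\em An alternative to spherical Witt vectors}, arXiv:2405.09606.

\bibitem[S1]{S1}
J.-P. Serre, {\em Local fields}, Graduate Texts in Mathematics {\bf 67}, Springer, 1979.

\bibitem[S2]{S2}
J.-P. Serre, {\em How to use finite fields for problems concerning infinite fields}, in: Arithmetic, geometry, cryptography and coding theory, Contemp. Math. {\bf 487}, Amer. Math. Soc., 2009, 183--193.

\bibitem[W]{W}
E.~Witt, {\em Zyklische K\"orper und Algebren der Charakteristik $p$ vom Grad $p^n$}, J. Reine Angew. Math. {\bf 176} (1937), 126--140.

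\end{thebibliography}
\end{document}
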